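\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SUBEXP}{\mathbf{SUBEXP}}
\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\Wone}{\mathbf{W[1]}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dagBT}{\textnormal{\textsc{DAGMaxBinaryTree}}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}

\title{The Time--Approximation Trade-off for\\ Maximum Binary Trees in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum binary tree problem (MBT) asks for a binary tree with as many vertices as
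possible in an $n$-vertex graph. Chandrasekaran, Grigorescu, Istrate, Kulkarni, Lin and Zhu
showed that in directed acyclic graphs (DAGs) every constant ratio is $\NP$-hard, and they
excluded the ratio $\exp(-O(\log n/\log\log n))$ under a stronger hypothesis.

We strengthen both bounds. Every polylogarithmic ratio is $\NP$-hard in DAGs. For time bounds
$2^{O(f(n))}$ from quasi-polynomial up to $2^{n^{o(1)}}$, the best ratio in DAGs and in general
directed graphs is $\exp(-\Theta(\log n\cdot\log\log f/\log f))$, unless $\NP\subseteq\SUBEXP$.
In quasi-polynomial time this is $\exp(-\Theta(\log n\log\log\log n/\log\log n))$. Under the same
hypothesis, our matching algorithm shows that no super-polylogarithmic gap is $\NP$-hard.

Polynomial time is weaker still. Adapting recent lower bounds for directed Steiner tree, we
show that a polynomial-time $n^{-o(1)}$-approximation in DAGs implies $\FPT=\Wone$, even if its
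output may have degree $n^{o(1)}$.
\end{abstract}

\section{Introduction}

A path is a tree in which every vertex has at most one child. Allowing two children turns the
longest path problem into the \emph{maximum binary tree problem} (MBT), introduced by
Chandrasekaran et al.~\cite{CGI}. In its directed form we are given a directed graph and a root,
and we seek a binary tree with that root and with the largest number of vertices. Following
\cite{CGI}, we write \dagBT{} for the restriction to DAGs.

The approximability of directed longest path is well understood. It is easy in DAGs, and an
$n^{-(1-\varepsilon)}$-approximation is $\NP$-hard in general directed graphs~\cite{BHK}. MBT, on the
other hand, is hard to approximate already in DAGs~\cite{CGI}. The known lower bounds are far
from $n^{-(1-\varepsilon)}$, and it was asked in \cite{CGI} whether they can be pushed that far and whether
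relaxing the degree bound helps.

In this work we determine the best ratio for directed MBT, up to a constant in the exponent,
for time bounds from quasi-polynomial to $2^{n^{o(1)}}$. We also show that polynomial time
cannot achieve what quasi-polynomial time can.

\subsection{Related work}

Three lower bounds for \dagBT{} are given in \cite[Theorem 1.1]{CGI}. A polynomial-time
constant-factor approximation implies $\PP=\NP$. A polynomial-time
$\exp(-O(\log n/\log\log n))$-approximation implies $\NP\subseteq\mathbf{DTIME}(2^{O(\sqrt n)})$. A
quasi-polynomial-time $\exp(-O(\log^{1-\varepsilon}n))$-approximation puts $\NP$ in quasi-polynomial time
($\mathbf{QP}$). All three come from amplifying a constant gap by a graph product, a strategy due to
Karger, Motwani and Ramkumar~\cite{KMR}. We know of no published improvement of these bounds.

Related directed problems have good quasi-polynomial-time algorithms, going back to the
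recursive greedy method \cite{CCC,CP}. Guo et al.~\cite{GKL} approximate degree-bounded directed
Steiner tree while exceeding the degree bounds by a factor $O(\log^2 n)$. Bamas and
Rohwedder~\cite{BR} approximate the max-min degree arborescence problem. Both results lose a
factor in the degrees, which MBT does not permit.

Very recently, polynomial-time polylogarithmic approximations for directed Steiner tree were
conditionally ruled out by several groups, including \cite{APV,BN,HY}. Hajiaghayi and
Yun~\cite{HY} exclude the ratio $n^{o(1)}$ unless $\FPT=\Wone$. Our polynomial-time lower bound follows
the pattern of these reductions.

\subsection{Our contributions}

\subsubsection{Inapproximability results}

Let $\SUBEXP=\bigcap_{\delta>0}\mathbf{DTIME}(2^{n^\delta})$. We do not use the Exponential Time Hypothesis. The
assumption $\NP\not\subseteq\SUBEXP$ is much weaker, and it is compatible with $2^{o(n)}$-time algorithms for
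3-SAT (see the discussion in \cite[Section 1.1]{HY}).

Call a nondecreasing integer function $f$ \emph{admissible} if it is computable in time $\poly(n)$,
$f(n)=n^{o(1)}$, and $f(n)\ge\log^4 n$ and $f(n+1)\le 2f(n)$ for all large $n$. Put
\[
\Psi_f(n)=\frac{\log n\cdot\log\log f(n)}{\log f(n)}.
\]

\begin{theorem}\label{thm:hard}
The following hold for \dagBT{} on graphs with $n$ vertices.
\begin{enumerate}
\item For every constant $C$, there is no polynomial-time $(\log n)^{-C}$-approximation unless $\PP=\NP$.
\item Let $\varepsilon(n)$ be computable, nonincreasing and tending to $0$. There is no polynomial-time
$n^{-\varepsilon(n)}$-approximation unless $\FPT=\Wone$. This remains true if each vertex of the output
tree may have up to $\max\{2,n^{\varepsilon(n)}\}$ children.
\item For admissible $f$, there is no $\exp(-o(\Psi_f(n)))$-approximation in time $2^{O(f(n))}$ unless
$\NP\subseteq\SUBEXP$. In particular, under this assumption there is no quasi-polynomial-time
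$\exp(-o(\log n\log\log\log n/\log\log n))$-approximation.
\end{enumerate}
\end{theorem}

\subsubsection{Algorithmic results}

Our algorithm works in all directed graphs and never violates the degree bound.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given a directed graph on $n$ vertices, a root $r$ and an
integer $h\ge1$, runs in time $n^{O(hn^{1/h})}$ and returns an $r$-rooted binary tree of size at least
\[
\left(2^{27}\Bigl(1+\frac{\log n}{h}\Bigr)^4\right)^{-h}\cdot\OPT .
\]
\end{theorem}

It follows that items 1 and 3 of Theorem~\ref{thm:hard} are best possible.

\begin{corollary}\label{cor:tight}
For admissible $f$, directed MBT has an $\exp(-O(\Psi_f(n)))$-approximation in time $2^{O(f(n))}$.
Moreover, no ratio $(\log n)^{-\omega(1)}$ is $\NP$-hard unless $\NP\subseteq\SUBEXP$.
\end{corollary}

Thus the $\NP$-hardness of the ratio $n^{-(1-\varepsilon)}$ for longest path does not carry over to MBT,
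unless $\NP\subseteq\SUBEXP$. We do \emph{not} settle whether some fixed ratio $n^{-c}$ is out of reach of
polynomial time for other reasons. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\footnotesize\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Time} & \textbf{Excluded in \cite{CGI}} & \textbf{Excluded here} & \textbf{Tight?}\\
\hline
Polynomial & $\Omega(1)$, if $\PP\ne\NP$ & $(\log n)^{-O(1)}$, if $\PP\ne\NP$ & Yes, for $\NP$-hardness\\
\hline
Polynomial & $\exp(-O(\frac{\log n}{\log\log n}))$, & $n^{-o(1)}$, & Open\\
 & if $\NP\not\subseteq\mathbf{DTIME}(2^{O(\sqrt n)})$ & if $\FPT\ne\Wone$ & \\
\hline
Quasi-polynomial & $\exp(-O(\log^{1-\varepsilon}n))$, & $\exp(-o(\frac{\log n\log\log\log n}{\log\log n}))$, & Yes\\
 & if $\NP\not\subseteq\mathbf{QP}$ & if $\NP\not\subseteq\SUBEXP$ & \\
\hline
\end{tabular}
\caption{Ratios that cannot be achieved in DAGs.}\label{tab}
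\end{table}

\subsection{Proof techniques}

\noindent\textbf{A growing gap in polynomial size.}
A graph product multiplies the logarithm of the gap and the logarithm of the size by the same
factor. It therefore cannot turn a constant gap into a growing one in polynomial size. We
instead chain many stages, each made of copies of a bounded-degree independent set instance.
One stage multiplies the size only by about the degree. In a NO instance, every stage wastes a
small fraction of the branches entering it, much as packets are lost in a multistage switching
network~\cite{Pat}. This gives a gap $(\log n)^{\Omega(1)}$, and only then do we take products.

\medskip
\noindent\textbf{A polynomial gap.}
As in \cite{APV,BN,HY}, a path in our DAG makes a sequence of choices but keeps only a short record
of each. Inconsistent choices force branches to collide, and we count the surviving branches
by their first inconsistency, as in \cite{BN,HY}. In our setting the degree bound plays the role
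of arc costs, and the records are restrictions of codewords to small sets.

\medskip
\noindent\textbf{The algorithm.}
The trees we want to combine may contain long paths, so they cannot be kept disjoint. We show
that one binary tree can be grafted onto another, however they intersect, at the expense of a
factor $4$ and a charge at the branching vertices that it meets. These charges serve as prices
in a recursive greedy algorithm in the style of \cite{CP}. They sum like a harmonic series, and
this produces the factor $\log\log f$ in $\Psi_f$. Prices on distant levels of the recursion are
discounted geometrically, an idea related to the sparsification in \cite{BR}.

\subsection{Organization}
Section~\ref{sec:alg} contains the algorithm and Section~\ref{sec:hard} the hardness results.
Section~\ref{sec:open} lists open problems.

\subsection{Preliminaries}

The arcs of our trees point away from the root. Reversing all arcs gives the convention of
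\cite{CGI}. A tree is \emph{$\Delta$-ary} if each vertex has at most $\Delta$ children, and \emph{binary} if $\Delta=2$.
We write $\OPT$ for the largest size of a binary tree with the given root. An
\emph{$\alpha$-approximation} returns such a tree of size at least $\alpha\cdot\OPT$. Logarithms are to base $2$.
For a function $c$ on vertices and a set or subgraph $S$, $c(S)$ is the sum of $c$ over the vertices of $S$.

We use two facts without comment. A binary tree has fewer \emph{branching} vertices (those with two
children) than leaves. In a subgraph with out-degrees at most $2$, the vertices reachable from $r$
are spanned by an $r$-rooted binary tree.

We also use Hoeffding's inequality~\cite{Hoe}. If $X$ counts the successes in $s$ independent trials, or
in $s$ draws without replacement, then each of the events $X\ge\mathbb{E}X+\theta s$ and $X\le\mathbb{E}X-\theta s$ has
probability at most $e^{-2\theta^2s}$.

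\section{An approximation algorithm for directed graphs}\label{sec:alg}

\subsection{Cheap trees and grafting}

We first show how to connect a few given vertices optimally.

\begin{lemma}\label{lem:cheap}
Given a directed graph on $n$ vertices, rational vertex prices $c\ge0$, a root $v$ and a set $Z$ of $K\ge1$
vertices, we can find a cheapest $v$-rooted binary tree containing $Z$, or report that there is none,
in time $n^{O(K)}$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
Give each arc the price of its head, and add $2^i$ times an infinitesimal to the cost of the $i$-th
arc. All arc costs are now positive, and distinct arc sets have distinct costs. Let $T$ be the
cheapest feasible tree. Its leaves lie in $Z$, so the set $B$ consisting of $v$, $Z$ and the branching
vertices of $T$ has size at most $2K$. The vertices of $B$ cut $T$ into directed paths, which we call
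segments.

We claim that the segment from $a$ to $b$ is the cheapest $a$--$b$ path with no inner vertex in $B$.
Otherwise, replace its arcs by those of a cheaper such path. No out-degree in $B$ grows. Every other
vertex had out-degree at most $1$ and now has out-degree at most $2$. All of $B$ is still reachable from
$v$. Hence the new subgraph contains a cheaper feasible tree, a contradiction.

So $T$ is determined by $B$ and the endpoints of its segments. We try all $n^{O(K)}$ possibilities and keep
the cheapest feasible result.
\end{proof}

Let $w\ge0$ be weights on the vertices of a directed graph, and let $F$ be a binary tree in it. For a
branching vertex $x$ of $F$, let $\ell(x)$ be the smaller of the weights of the two subtrees rooted at the
children of $x$. For all other vertices of the graph, let $\ell(x)=0$.

\begin{lemma}\label{lem:light}
The $j$-th largest value of $\ell$ is at most $w(F)/(j+1)$.
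\end{lemma}
\begin{proof}
Suppose $j$ vertices have $\ell\ge\theta>0$. The vertices whose subtrees weigh at least $\theta$ form a tree with
at least $j$ branching vertices, and so with at least $j+1$ leaves. The subtrees of $F$ at these leaves
are disjoint, so $(j+1)\theta\le w(F)$.
\end{proof}

The next lemma is our main tool. We write $T\setminus F$ for $V(T)\setminus V(F)$.

\begin{lemma}[Grafting]\label{lem:graft}
Let $F$ be an $r$-rooted binary tree, and let $T$ be a binary tree whose root lies in $F$. In polynomial time
we can find an $r$-rooted binary tree $F'\subseteq F\cup T$ with
\[
w(F')\ \ge\ w(F)-\ell(T)+\tfrac14\,w(T\setminus F).
\]
\end{lemma}
\begin{proof}
We begin with an observation. Let $H$ be an $r$-rooted binary tree. The \emph{$H$-anchor} of $y\in T\setminus H$ is its
nearest ancestor in $T$ that lies in $H$, if there is one. Suppose that every vertex of a set $Y\subseteq T\setminus H$
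has an $H$-anchor with at most one child in $H$. At most two components of $T-V(H)$ hang from each such
anchor, and we may attach the one containing more weight of $Y$. This extends $H$ to a binary tree that
contains at least half the weight of $Y$.

For every branching vertex of $F$ that lies in $T$, delete the lighter of its two subtrees in $F$. The
remaining tree $F^-$ has $w(F^-)\ge w(F)-\ell(T)$, and every vertex of $T$ has at most one child in $F^-$. If the
root $v$ of $T$ lies in $F^-$, we apply the observation to $H=F^-$ and $Y=T\setminus F$.

Otherwise, let $F^+$ be the union of $F^-$ and the $r$--$v$ path of $F$, and let $x$ be the last vertex of $F^-$ on
this path. Only $x$, among the vertices of $T$, can have two children in $F^+$. Every vertex of $T\setminus F$ has an
$F^+$-anchor. Let $Y_1$ consist of those whose $F^+$-anchor is $x$, and let $Y_2$ be the rest. The observation
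applies to $(F^+,Y_2)$. It also applies to $(F^-,Y_1)$, since $x$ is the $F^-$-anchor of each vertex of $Y_1$. Both
resulting trees contain $F^-$, and one of them contains a quarter of the weight of $T\setminus F$.
\end{proof}

\subsection{Growing a tree in the layered graph}

To keep the levels of the recursion apart, we give each its own copy of the input graph $G=(V,E)$.

\begin{definition}
The \emph{layered graph} $G^{(h)}$ has layers $L_j=V\times\{j\}$ for $0\le j\le h$. For $j<h$, the layer $L_j$ carries a copy
of $G$, and there is an arc, called a \emph{link}, from each $(v,j)$ to $(v,j+1)$. There are no arcs inside $L_h$.
Deleting the links from a tree in $G^{(h)}$ splits it into \emph{pieces}, whose roots are called \emph{entries}.
A binary tree in $G^{(h)}$ is \emph{$K$-regular} if exactly $K$ of its links leave each of its pieces outside $L_h$.
\end{definition}

\begin{lemma}\label{lem:regular}
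If $\OPT\ge(4K)^h$, then $G^{(h)}$ has a $K$-regular tree rooted at $(r,0)$.
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that a $v$-rooted binary tree $S$ in $G$ with at least $(4K)^{h-i}$ vertices
yields a $K$-regular tree that is rooted at $(v,i)$ and uses only copies of vertices of $S$. The case $i=h$ is
trivial.

For $i<h$, put $s=(4K)^{h-i-1}$. Repeatedly cut from $S$ a lowest subtree with at least $s$ vertices. Each
has fewer than $2s$ vertices, so we obtain $2K$ disjoint subtrees. Let $S'$ be the union of the paths in $S$
from $v$ to their roots. All leaves of $S'$ are among these roots, so at least $K$ of the roots have at most
one child in $S'$. Place $S'$ in $L_i$, add links at $K$ such roots, and apply the induction hypothesis to their
subtrees.
\end{proof}

Fix an integer $K$ with $2^{17}\le K\le n$. Put $\lambda=2^{12}\lceil\log K\rceil\le K$ and $g_i=(K/\lambda)^{h-i}$. For vertex prices
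$c\ge0$ on $G^{(h)}$, define the \emph{discounted price}
\[
c_i(S)=\sum_{j\ge i}2^{i-j}\,c(S\cap L_j).
\]

\begin{lemma}\label{lem:grow}
There is a procedure $\Grow(v,c)$, for $v\in L_i$, that either fails or returns a $v$-rooted binary tree $T$
such that
\begin{enumerate}
\item[(a)] $T$ has at least $g_i$ vertices in $L_h$;
\item[(b)] $T$ has at most $K^{j-i}$ entries in $L_j$ for each $j\ge i$;
\item[(c)] $c(T)\le4$.
\end{enumerate}
It does not fail if some $K$-regular tree $S$ rooted at $v$ has $c_i(S)\le1$. Its running time is $n^{O(hK)}$
times a polynomial in the bit length of $c$.
\end{lemma}
\begin{proof}
If $i=h$, we return the single vertex $v$ provided that $c(v)\le4$. Let $i<h$ and $g=g_{i+1}$. We try each set
$Z\subseteq L_{i+1}$ of size $K$ as follows, and we fail if every $Z$ is abandoned.
\begin{enumerate}
\item Using Lemma~\ref{lem:cheap} on $L_i$ together with the links into $Z$, find a cheapest $v$-rooted binary
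tree $F$ containing $Z$. Abandon $Z$ if there is none or if $c(F)>2$. If $i+1=h$, return $F$.
\item Let $w$ be $1$ on $L_h$, $2g/\lambda$ on $Z$, and $0$ elsewhere. Thus $w(F)=w(Z)=2g_i$.
\item While $F$ has fewer than $g_i$ vertices in $L_h$, perform the following round. With $\ell$ defined by the
current $F$, set
\[
p(x)=\ell(x)+\mathbf 1[x\in F\cap L_h],\qquad c'=\frac K8\,c+\frac{32}{g}\,p .
\]
Call $\Grow(z,c')$ for each $z\in Z\cap F$. If all calls fail, abandon $Z$. Otherwise graft one of the returned
trees onto $F$ by Lemma~\ref{lem:graft}.
\item Return $F$.
\end{enumerate}

\emph{Properties of the output.} These are immediate if $i+1=h$, so assume $i+1<h$. A tree $T$ returned in
step 3 has $c'(T)\le4$. Hence $c(T)\le32/K$ and $p(T)\le g/8$. Grafting it raises $w(F)$ by at least
\[
\tfrac14\bigl(g-|T\cap F\cap L_h|\bigr)-\ell(T)\ \ge\ g/4-p(T)\ \ge\ g/8 .
\]
At the start of every round we therefore have
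\begin{equation}\label{eq:window}
2g_i\le w(F)<3g_i ,
\end{equation}
and there are at most $8K/\lambda+1\le K/16$ rounds. The tree $F$ always lies in the union of the initial tree and
the grafted trees. So $c(F)\le2+(K/16)(32/K)=4$. Also, $F$ has at most $K$ links into $L_{i+1}$ and at most
$(K/16)K^{j-i-1}$ links into $L_j$ for $j>i+1$. Thus (b) and (c) hold throughout, and (a) holds at the end.

\emph{Success.} Let $S$ be as in the statement. Let $Z$ be its set of entries in $L_{i+1}$, and let $S_z$ be its
subtree at $z\in Z$. The trees $S_z$ are disjoint and $K$-regular, and $\sum_z c_{i+1}(S_z)\le2$. Step 1 succeeds, because
$c(S\cap L_i)+c(Z)\le2$.

Consider a round and a layer $j=i+1+u<h$, where $u\ge0$. If $x\in L_j$ has $\ell(x)>0$, then each of its two subtrees
contains a vertex of $Z$ or an entry of $F$ in $L_{j+1}$. By (b) there are at most $K+K^{u+2}\le K^{u+3}$ vertices of
these two kinds, so there are fewer than $K^{u+3}$ such $x$. Lemma~\ref{lem:light} gives
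$\ell(L_j)\le w(F)(u+3)\ln K$. Also $p(L_h)\le w(F)$. Using $\sum_{u\ge0}2^{-u}(u+3)=8$ and \eqref{eq:window}, we get
\[
\sum_{z\in Z}p_{i+1}(S_z)\ \le\ 9\,w(F)\log K\ \le\ \frac{27gK\log K}{\lambda}\ \le\ \frac{gK}{128}.
\]
Hence $\sum_z c'_{i+1}(S_z)\le K/4+K/4=K/2$. Since $w(F)\ge2g_i$ and $w(F\cap L_h)<g_i$, more than $K/2$ vertices of $Z$ lie
in $F$. One of them has $c'_{i+1}(S_z)\le1$, and by induction its call succeeds. So $Z$ is not abandoned.

\emph{Time.} A call tries at most $n^K$ sets and makes at most $K^2$ recursive calls for each. The recursion has
depth at most $h$, and each level adds $\poly(h,\log n)$ bits to the prices.
\end{proof}

\subsection{Returning to the input graph}

Different layers may use the same vertex of $G$ in different ways. We resolve this by grafting again.

\begin{lemma}\label{lem:project}
Given a binary tree in $G^{(h)}$ that is rooted at $(r,0)$ and has $N\ge1$ vertices in $L_h$, we can find in polynomial
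time an $r$-rooted binary tree in $G$ of size at least $N\bigl(2^{12}(1+\frac{\log n}{h})^3\bigr)^{-h}$.
\end{lemma}
\begin{proof}
The links arrange the pieces into a rooted tree of depth $h$. We first make this tree uniform, working
through $j=h-1,\dots,0$. Suppose all surviving pieces in $L_{j+1}$ have equally many surviving descendants in
$L_h$. Discard the pieces in $L_j$ with no surviving child, and put a piece with $d\ge1$ surviving children in
class $\lfloor\log d\rfloor$. Since $\sum_{k\ge0}1/(2(k+1)^2)<1$, some class $k_j$ contains the parents of at least a
$1/(2(k_j+1)^2)$ fraction of the surviving pieces in $L_{j+1}$. Keep only this class, and keep exactly
$b_j=2^{k_j}$ children of each of its pieces. Descendants of discarded pieces are discarded too. In the end,
\begin{equation}\label{eq:uniform}
\frac{N}{\prod_j4(k_j+1)^2}\ \le\ \prod_j b_j\ \le\ n .
\end{equation}

From now on we identify pieces and entries with their projections to $G$. Put $\lambda_j=2^{10}(k_j+1)$. We construct
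$r$-rooted binary trees $F_0=\{r\},F_1,\dots,F_h$ in $G$ such that $F_j$ contains the entries of at least
$\prod_{i<j}(b_i/\lambda_i)$ surviving pieces of $L_j$.

Given $F_j$, let $A$ be the set of these entries, and write $s=|A|$, $b=b_j$ and $g=sb/\lambda_j$. The pieces $T_a$, for
$a\in A$, are disjoint binary trees in $G$. Each contains $b$ \emph{exits}, namely the entries of its surviving
children. Let
\[
w(x)=\mathbf 1[x\text{ is an exit}]+(2b/\lambda_j)\,\mathbf 1[x\in A].
\]
Start with $F=F_j$, so that $w(F)\ge2g$. We show how to raise $w(F)$ by $b/8$ as long as $F$ contains fewer than $g$
exits. In that situation $w(F)<3g$, and more than $s/2$ vertices of $A$ lie in $F$. Put
$p(x)=\ell(x)+\mathbf 1[x\text{ is an exit in }F]$. At most $2sb$ vertices have positive weight, so fewer than $2sb$ have
$\ell>0$. By Lemma~\ref{lem:light},
\[
\sum_x\min\{p(x),b\}\ \le\ g+\int_0^{2sb}\min\{b,3g/y\}\,dy\ \le\ 3g\bigl(2+\ln(\lambda_jb)\bigr)\ \le\ \frac{sb}{32}.
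\]
The last step holds because $96(2+\ln(\lambda_jb))\le96(9+2k_j)\le\lambda_j$. So some $a\in A\cap F$ has
$\sum_{x\in T_a}\min\{p(x),b\}\le b/16$, and therefore $p(T_a)\le b/16$. Grafting $T_a$ raises $w(F)$ by at least
$b/4-p(T_a)\ge b/8$. After at most $s+1$ grafts, $F$ contains at least $g$ exits, and we set $F_{j+1}=F$.

By \eqref{eq:uniform}, $F_h$ has at least $N/\prod_j\bigl(2^{12}(k_j+1)^3\bigr)$ vertices, and $\sum_jk_j\le\log n$. The inequality of
arithmetic and geometric means completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each $K$ with $2^{17}\le K\le n^{1/h}$, run \Grow{} from $(r,0)$ with all prices zero, and apply
Lemma~\ref{lem:project} if it succeeds. Output the largest tree found, or $\{r\}$ if there is none.

Consider $K=\lfloor\OPT^{1/h}/4\rfloor$. If $K<2^{17}$, then $\OPT\le2^{19h}$ and any tree suffices. Otherwise $\OPT\le(8K)^h$.
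By Lemmas~\ref{lem:regular} and~\ref{lem:grow}, \Grow{} returns a tree with at least $(K/\lambda)^h$ vertices in $L_h$, where
$\lambda\le2^{12}(1+\frac{\log n}h)$. Lemma~\ref{lem:project} now gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Take $h=\lceil4\log n/\log f\rceil$. Then $n^{1/h}\le f^{1/4}$, so the logarithm of the running time is
$O(f^{1/4}\log^2n)=O(f)$. The ratio is $(\log f)^{-O(h)}=\exp(-O(\Psi_f))$.

For each constant $h$, the algorithm has ratio $\Omega((\log n)^{-4h})$ and runs in time $2^{O(n^{1/h}\log n)}$. Suppose a ratio
$(\log n)^{-\omega(1)}$ were $\NP$-hard. Composing the polynomial-time reduction with this algorithm, for larger and
larger $h$, would give $\NP\subseteq\SUBEXP$.
\end{proof}

\section{Hardness results for DAGs}\label{sec:hard}

\subsection{Self-improvability}

A \emph{gadget} $D$ is a DAG with a root and a set of sinks, other than the root, called \emph{terminals}. Let
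$\val_\Delta(D)$ be the largest number of terminals in a $\Delta$-ary tree with that root. A \emph{splitter} from a vertex
$x$ to a nonempty set $Y$ is a binary tree with root $x$, leaf set $Y$, and fewer than $|Y|$ other vertices, all of
them new. The following product is a variant of the squaring operation of \cite{CGI}.

\begin{lemma}\label{lem:product}
Given a gadget $D$ with $s\ge2$ vertices and an integer $t\ge1$, put $P=s^t$. In time $s^{O(t)}$ we can construct a rooted
DAG with at most $s^{3t}$ vertices in which $\OPT\ge P\,\val_2(D)^t$, and in which every $\Delta$-ary tree with the given root
has at most $P(1+\val_\Delta(D)^t)$ vertices.
\end{lemma}
\begin{proof}
Let $D^1=D$. Obtain $D^{i+1}$ by identifying each terminal of $D^i$ with the root of a new copy of $D$, and take the
terminals of these copies as the terminals of $D^{i+1}$. A copy can be entered only at its root, so
$\val_\Delta(D^t)=\val_\Delta(D)^t$. Also, $D^t$ has at most $P$ vertices. Append a path of $P$ new vertices to each of its
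terminals.
\end{proof}

\subsection{A polylogarithmic gap from 3-SAT}

We start from the hardness of bounded-degree independent set, due to Alon, Feige, Wigderson and
Zuckerman~\cite{AFWZ} and building on \cite{FGLSS}. We recall the proof because we need a growing degree.

\begin{lemma}\label{lem:is}
There is an integer constant $a\ge1$ with the following property. Given a 3-CNF formula $\varphi$ of length $m$ and an
integer $q\ge2$, we can construct in time $\poly(m,q)$ an integer $k\ge1$ and a graph $H$ of maximum degree at most $q^a$.
The independence number $\alpha(H)$ is at least $k$ if $\varphi$ is satisfiable, and at most $k/q$ otherwise.
\end{lemma}
\begin{proof}
By the bounded-occurrence form of the PCP theorem \cite{ALMSS,PY}, we may assume that each variable occurs in $O(1)$
clauses, and that either $\varphi$ is satisfiable or every assignment violates at least a fixed fraction $\mu>0$ of the
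clauses. Place on the clauses an explicit regular expander of constant degree whose nontrivial normalized
eigenvalues have absolute value at most $1/2$. A set of density at most $1-\mu$ contains at most a $(1-\mu/2)^u$ fraction
of the walks with $u$ vertices~\cite{AFWZ}. Choose $u=O(\log q)$ so that this is at most $1/q$, and let $k$ be the number
of these walks.

A vertex of $H$ is a walk together with an assignment to its variables that satisfies its clauses. Two vertices are
adjacent if they disagree on a variable. Each walk shares a variable with $2^{O(u)}$ walks, so the degree is
$2^{O(u)}=q^{O(1)}$. Finally, $\alpha(H)$ is the largest number of walks whose clauses are all satisfied by a single assignment.
\end{proof}

The next lemma is the step that takes us beyond a constant gap.

\begin{lemma}\label{lem:polylog}
There are constants $b,\beta>0$ with the following property. Given a 3-CNF formula $\varphi$ of sufficiently large length $m$,
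we can construct in polynomial time a gadget $D$ with at most $m^b$ vertices and numbers $\tau\ge\gamma\ge(\log m)^\beta$. If $\varphi$ is
satisfiable then $\val_2(D)\ge\tau$, and otherwise $\val_2(D)\le\tau/\gamma$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:is} with $q=\lfloor(\log m)^{1/(2a)}\rfloor$, and put $d=q^a$ and $J=d\lceil\log q\rceil$. For $1\le i\le J$, let $H_i$ be the
disjoint union of $2(2d)^{i-1}$ copies of $H$. Associate with each vertex of $H_i$ a set of exactly $d$ \emph{elements}: its
incident edges, padded with private elements. We build $D$ in stages.
\begin{enumerate}
\item Stage $0$ is a splitter from the root to $k$ new \emph{element nodes}.
\item Stage $i\ge1$ has a \emph{set node} for each vertex of $H_i$ and an element node for each element. Each set node has
its own splitter to its $d$ element nodes.
\item Every element node of stage $i-1$ has an arc to every set node of stage $i$.
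\end{enumerate}
The terminals are the element nodes of stage $J$. Since $d\le\sqrt{\log m}$, we have $(2d)^J=2^{O(d\log^2d)}\le m$ for large $m$.
So $D$ has polynomial size. Let $\tau_i=(2d)^ik$, $\tau=\tau_J$ and $\gamma=q/2$. For large $m$ we have
$\tau\ge\gamma\ge(\log m)^{1/(3a)}$.

Suppose $\varphi$ is satisfiable. Then $H_i$ has an independent set of size $2\tau_{i-1}$. A tree that reaches $\tau_{i-1}$ element nodes
in stage $i-1$ can continue to all the corresponding set nodes, two from each element node. Their sets are disjoint, so
the tree reaches $2d\tau_{i-1}=\tau_i$ element nodes in stage $i$. Hence $\val_2(D)\ge\tau$.

Suppose $\varphi$ is unsatisfiable, so that $\alpha(H_i)\le2\tau_{i-1}/q$. Consider a binary tree with $s_i$ set nodes and $e_i$ element
nodes in stage $i$. Then $s_i\le2e_{i-1}$. Any $s_i$ vertices of $H_i$ span at least $s_i-\alpha(H_i)$ edges, because deleting one
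endpoint of each spanned edge leaves an independent set. Each spanned edge belongs to two of the $s_i$ sets. Therefore
\[
e_i\ \le\ ds_i-(s_i-\alpha(H_i))\ \le\ 2(d-1)e_{i-1}+2\tau_{i-1}/q .
\]
For $\rho_i=e_i/\tau_i$, this says that $\rho_i-1/q\le(1-1/d)(\rho_{i-1}-1/q)$. As $\rho_0\le1$, we obtain
$\rho_J\le1/q+e^{-J/d}\le2/q$.
\end{proof}

\subsection{A polynomial gap from \textsc{Clique}}

In the next lemma it is essential that the exponent of the size does not depend on $k$.

\begin{lemma}\label{lem:clique}
Let $k\ge3$, $R=k(k-1)$ and $\eta=1/(64R^3)$. Given a graph $\Gamma$ on $N\ge N_0(k)$ vertices, where $N_0$ is a computable function,
we can construct in time $N^{O(1)}$ a gadget $D$ with at most $N^{60}$ vertices and a number $\tau\ge N^\eta$ such that:
\begin{enumerate}
\item if $\Gamma$ has a $k$-clique, then $\val_2(D)\ge\tau$;
\item otherwise, $\val_\Delta(D)\le\tau/N^\eta$ for every $\Delta\le N^\eta$.
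\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sigma=\lceil8\lceil\log N\rceil/R^2\rceil$ and $M=R^2\sigma$. Then $\sigma\le M/16$, and $8\log N\le M\le9\log N$ for large $N$. A Hamming ball
of radius $M/4$ contains at most an $e^{-M/8}\le1/N$ fraction of $\{0,1\}^M$. So we can greedily assign to the vertices $x$ of $\Gamma$
codewords $C(x)\in\{0,1\}^M$ at pairwise distance at least $M/4$.

A \emph{word of size $j$} is a function from a $j$-subset of $[M]$ to $\{0,1\}$. There are
$W=\binom M{2\sigma}4^\sigma\le(eR^2)^{2\sigma}$ words of size $2\sigma$, and fewer of size $\sigma$. Since $R\ge6$, we have $W^R\le2^{3M}\le N^{27}$.

\emph{Construction.} The gadget is the state graph of the following process. There are $R$ registers, indexed by the
ordered pairs $(u,v)$ of distinct elements of $[k]$. Each holds a word, which is initially empty.
\begin{enumerate}
\item For $u=1,\dots,k$:
\begin{itemize}
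\item \emph{Choose} a vertex $x_u$ of $\Gamma$.
\item \emph{Split} over all tuples $(A_{uv})_{v\ne u}$ of $\sigma$-subsets of $[M]$. For each $v$, write the restriction of $C(x_u)$
to $A_{uv}$ into register $(u,v)$. Then forget $x_u$.
\end{itemize}
\item For each pair $u<v$ in turn:
\begin{itemize}
\item \emph{Choose} an ordered pair $(y_{uv},y_{vu})$ of adjacent vertices of $\Gamma$.
\item \emph{Split} over all $\sigma$-sets $B_{uv}\subseteq[M]\setminus A_{uv}$ and $B_{vu}\subseteq[M]\setminus A_{vu}$. Extend register $(u,v)$ by the
\emph{complement} of $C(y_{uv})$ on $B_{uv}$, and likewise for $(v,u)$. Then forget $y_{uv}$ and $y_{vu}$.
\end{itemize}
\end{enumerate}
A node of $D$ records only the step number, the register contents, and the at most two vertices of $\Gamma$ currently
remembered. In particular, a full register does not record which half of its domain was written first. A node about to
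choose has an arc to each possible successor. A node about to split has a splitter to all its possible successors. The
root is the initial state, and the terminals are the $W^R$ tuples of words of size $2\sigma$. There are $k+\binom k2\le R$ choice steps.
So $D$ has at most $(2R+1)N^2W^R(1+W^R)\le N^{60}$ vertices for large $N$. Let $\tau=(W/(2\sigma+1))^R$, which is at least
$\binom M{2\sigma}\ge4^\sigma\ge N^\eta$.

\emph{Completeness.} Let $x_1,\dots,x_k$ be a clique. Always choose these vertices, with $y_{uv}=x_u$, and keep all splitters. This
subgraph has out-degrees at most $2$. It reaches every terminal in which each register $(u,v)$ agrees with $C(x_u)$ in exactly
$\sigma$ positions. There are $\bigl(\binom M{2\sigma}\binom{2\sigma}\sigma\bigr)^R\ge\tau$ such terminals.

\emph{Soundness.} Suppose $\Gamma$ has no $k$-clique, and fix a $\Delta$-ary tree. Number the children of each choice node in the tree.
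The \emph{signature} of a terminal of the tree lists the child numbers taken at the choice nodes on its path. There are at most
$\Delta^R$ signatures, and we fix one. Each choice on a path with this signature is then a function of the sets selected at the
earlier split steps.

On each such path, $y_{uv}\ne x_u$ for some $(u,v)$, since otherwise $x_1,\dots,x_k$ would be a clique. Charge the terminal to the
lexicographically first such pair. We now fix $(u,v)$ and count the terminals charged to it. Let $X$ be the set of positions
where $C(x_u)$ and $C(y_{uv})$ differ. It depends on the path, and $|X|\ge M/4$.

\emph{Case 1: $|B_{uv}\cap X|<\sigma/8$.} A terminal is determined by its sequence of sets, and there are
$\bigl(\binom M\sigma\binom{M-\sigma}\sigma\bigr)^R\le W^R$ such sequences. Draw one uniformly at random, step by step, and follow it as long as it
stays in the tree. When $B_{uv}$ is drawn, $A_{uv}$, $x_u$ and $y_{uv}$ are already determined. If $x_u\ne y_{uv}$, then $X$ occupies at least
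a $3/16$ fraction of $[M]\setminus A_{uv}$. By Hoeffding's inequality, this case accounts for at most $e^{-\sigma/128}W^R$ terminals.

\emph{Case 2: $|B_{uv}\cap X|\ge\sigma/8$.} Register $(u,v)$ agrees with $C(x_u)$ on $A_{uv}\cup(B_{uv}\cap X)$, that is, in at least $9\sigma/8$ of its
$2\sigma$ positions. For a fixed $x_u$, at most $e^{-\sigma/64}W$ words do so.

We claim that, among the terminals charged to $(u,v)$, the vertex $x_u$ is a function of the registers $(u',v')$ with $u'<u$.
The signature determines $x_1$. Suppose $x_1,\dots,x_{u'}$ are known, where $u'<u$. For every $v'$ we have $y_{u'v'}=x_{u'}$, so $A_{u'v'}$
is exactly the set of positions where register $(u',v')$ agrees with $C(x_{u'})$. Hence all sets selected before the choice of
$x_{u'+1}$ are known, and so is $x_{u'+1}$. This proves the claim. Therefore this case accounts for at most $e^{-\sigma/64}W^R$ terminals.

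Summing over signatures, pairs and cases gives
\[
\val_\Delta(D)\ \le\ 2R\,\Delta^Re^{-\sigma/128}W^R\ =\ 2R(2\sigma+1)^R\,\Delta^Re^{-\sigma/128}\,\tau .
\]
Since $\sigma\ge8\ln N/R^2$, we have $\Delta^R\le N^{\eta R}\le e^{\sigma/512}$. Beyond a computable threshold on $N$, also
$2R(2\sigma+1)^R\le e^{\sigma/512}$. Then $\val_\Delta(D)\le e^{-\sigma/256}\tau\le\tau/N^\eta$.
\end{proof}

We now combine the two gaps with the product.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For any $t\ge1$, Lemmas~\ref{lem:polylog} and~\ref{lem:product} turn a formula of large length $m$ into a DAG with at most $m^{3bt}$
vertices. Its optimum is at least $P\tau^t$ if the formula is satisfiable, and at most $2P(\tau/\gamma)^t$ otherwise. So satisfiability is
decided by any approximation whose ratio on this DAG exceeds
\begin{equation}\label{eq:gap}
2(\log m)^{-\beta t}.
\end{equation}
\begin{enumerate}
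\item Take a constant $t\ge(C+1)/\beta$. The DAG has polynomial size, and $(\log n)^{-C}$ exceeds \eqref{eq:gap} for large $m$.

\item Given an instance $(\Gamma,k)$ of \textsc{Clique} with $k\ge3$, add isolated vertices to $\Gamma$ until $N\ge N_0(k)$, $N^{\eta/2}>2$ and
$180\,\varepsilon(N^{180})\le\eta/2$. The required size is a computable function of $k$. Apply Lemma~\ref{lem:clique}, then
Lemma~\ref{lem:product} with $t=1$, and pad with isolated vertices to $n=N^{180}$. On this DAG the algorithm returns a tree with at most
$N^\eta$ children per vertex. If $\Gamma$ has a $k$-clique, the tree has at least $P\tau/N^{\eta/2}$ vertices. Otherwise it has at most $2P\tau/N^\eta$,
which is smaller. The time is $N^{O(1)}$ with an exponent independent of $k$. Since \textsc{Clique} is $\Wone$-complete~\cite{DF}, we get
$\FPT=\Wone$.

\item Fix a rational $\delta\in(0,1)$, and let $n$ be the least integer with $f(n)\ge m^\delta$. For large $m$, admissibility gives
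$\log n\le f(n)\le2m^\delta$. It also gives $\log n/\log m\to\infty$. Take $t=\lfloor\log n/(3b\log m)\rfloor$, and pad the DAG to $n$ vertices. Then
\eqref{eq:gap} is
\[
\exp\Bigl(-\Omega\Bigl(\frac{\log n\cdot\log\log m}{\log m}\Bigr)\Bigr)\ \le\ \exp\bigl(-\Omega(\delta\,\Psi_f(n))\bigr).
\]
So an $\exp(-o(\Psi_f))$-approximation decides satisfiability for large $m$, in total time $\poly(n)+2^{O(f(n))}=2^{O(m^\delta)}$. As $\delta$ was
arbitrary, $\NP\subseteq\SUBEXP$. For quasi-polynomial time, take $f(n)=\lceil\log n\rceil^d$ with a sufficiently large constant $d$. \qedhere
\end{enumerate}
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have determined the approximability of directed MBT from quasi-polynomial time up to time $2^{n^{o(1)}}$, found the limit of
$\NP$-hardness, and excluded subpolynomial ratios in polynomial time. Two questions remain.

\medskip
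\noindent\textbf{A fixed exponent in polynomial time.}
Does directed MBT have a polynomial-time $n^{-\varepsilon}$-approximation for every fixed $\varepsilon>0$? The exponent $\eta$ in Lemma~\ref{lem:clique}
tends to $0$ as $k$ grows, so our reduction leaves room for running times $n^{g(\varepsilon)}$. By Corollary~\ref{cor:tight}, a negative answer
cannot come from an $\NP$-hardness proof unless $\NP\subseteq\mathbf{QP}$.

\medskip
\noindent\textbf{Undirected graphs.}
Lemma~\ref{lem:polylog} depends on the orientation of the arcs, since an undirected tree could pass from one set node to another
through a shared element. Is any super-constant gap $\NP$-hard for undirected MBT?

\begin{thebibliography}{99}\small
\bibitem{AFWZ} N. Alon, U. Feige, A. Wigderson, D. Zuckerman. Derandomized graph products. \emph{Comput. Complexity} 5 (1995), 60--75.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45 (1998).
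\bibitem{APV} Y. Azar, D. Panigrahi, O. Vardi. Approximation barriers for directed Steiner tree, Santa Claus, and unrelated machine makespan. arXiv:2612.30711.
\bibitem{BR} \'E. Bamas, L. Rohwedder. Better trees for Santa Claus. STOC 2023. arXiv:2211.14259.
\bibitem{BN} A. Belgi, Z. Nutov. Superpolylogarithmic hardness and approximation algorithms for directed Steiner tree and node-weighted group Steiner tree. arXiv:2612.31515.
\bibitem{BHK} A. Bj\"orklund, T. Husfeldt, S. Khanna. Approximating longest directed paths and cycles. ICALP 2004.
\bibitem{CGI} K. Chandrasekaran, E. Grigorescu, G. Istrate, S. Kulkarni, Y.-S. Lin, M. Zhu. The maximum binary tree problem. \emph{Algorithmica} 83 (2021). arXiv:1909.07915.
\bibitem{CCC} M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, M. Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms} 33 (1999).
\bibitem{CP} C. Chekuri, M. P\'al. A recursive greedy algorithm for walks in directed graphs. FOCS 2005.
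\bibitem{DF} R. Downey, M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.} 141 (1995).
\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43 (1996).
\bibitem{GKL} X. Guo, G. Kortsarz, B. Laekhanukit, S. Li, D. Vaz, J. Xian. On approximating degree-bounded network design problems. arXiv:1907.11404.
\bibitem{HY} M. Hajiaghayi, C. Yun. Tight approximation bounds for group Steiner tree and directed Steiner tree. arXiv:2612.22610.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{KMR} D. Karger, R. Motwani, G. D. S. Ramkumar. On approximating the longest path in a graph. \emph{Algorithmica} 18 (1997).
\bibitem{PY} C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43 (1991).
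\bibitem{Pat} J. H. Patel. Performance of processor-memory interconnections for multiprocessors. \emph{IEEE Trans. Comput.} 30 (1981).
\end{thebibliography}

\end{document}
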